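\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Ceresa-Zharkov class and laminar spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T25 (primary); 05C83, 57K20 (secondary)}

\begin{document}

\begin{abstract}
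We give a short proof of the theorem of Corey and Li that a graph is
Ceresa-Zharkov trivial exactly when it is of hyperelliptic type, that is,
when it has no $K_4$ or $L_3$ minor. Both implications follow from one
formula, which expresses the Ceresa-Zharkov cocycle in terms of the
fundamental cycles of a spanning tree.
\end{abstract}

\maketitle

\section{Introduction}

The Ceresa cycle $C-C^-$ in the Jacobian of a smooth algebraic curve $C$ is
algebraically trivial when $C$ is hyperelliptic, but not when $C$ is very
general of genus at least $3$ \cite{Ceresa}. Zharkov \cite{Zharkov} found a
tropical version of the latter fact, and Corey, Ellenberg and Li \cite{CEL}
used the Johnson homomorphism to attach a Ceresa class to a tropical curve.
Treating the edge lengths as variables, Corey and Li \cite{CL} obtained an
invariant of a graph $G$, represented by the \textit{Ceresa-Zharkov cocycle}
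$\bw_\tau(G)$. Here $\tau$ is an auxiliary mapping class, and $G$ is
\textit{Ceresa-Zharkov trivial} if some choice of $\tau$ makes the cocycle
vanish. The purpose of this paper is to give a simpler proof of their main
result \cite[Theorem 5.11]{CL}.

\begin{theorem*}[Theorem \ref{thm:main}]
For a connected graph $G$ of genus $g\geq 2$, the following are equivalent.
\begin{enumerate}
\item $G$ is Ceresa-Zharkov trivial.
\item $G$ is of hyperelliptic type.
\item Neither $K_4$ nor $L_3$ is a minor of $G$.
\item $G$ has a laminar spanning tree.
\end{enumerate}
\end{theorem*}

Condition (4) is an addition that organizes the proof. Given a spanning tree,
let $C_e$ be the set of fundamental cycles through the edge $e$. We call the
tree \textit{laminar} if any two of the sets $C_e$ are nested or disjoint. The
equivalence of (2) and (3) does not involve the Ceresa class. It is an earlier
theorem of Corey \cite{Corey}, and we quote it, as does \cite{CL}.

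The proof in \cite{CL} follows the invariant through contraction, subdivision,
decomposition into blocks, and deletion of loops and parallel edges; the last
two steps compare surfaces of different genera. It also draws on a theorem
about handlebodies and two worked examples from \cite{CEL}, a structure theorem
from \cite{Corey}, and a computer calculation for $L_3$. We need none of these.
We stay on one surface, choose $\tau$ adapted to a spanning tree, and compute
$\bw_\tau(G)$ from the definition of the Johnson homomorphism. The result
visibly vanishes for a laminar tree. If $G$ has no $K_4$ or $L_3$ minor, then a
tree that maximizes the total length of the fundamental cycles is laminar. If
$G$ has either minor, then a single coefficient shows that no change of $\tau$
cancels the cocycle.

Our formula has close relatives in tropical homology. Ritter \cite{Ritter}
proves the analogue of the theorem for another invariant, the Ceresa period,
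using a representative described by pairs of edges and triples of cycles. He
conjectures that the period agrees with $\bw_\tau(G)$ for a suitable $\tau$.
Amini, Corey and Monin \cite{ACM} give a spanning tree formula for the
Abel-Jacobi image of the tropical Ceresa cycle, which Shnidman and Sweeting
\cite{SS} relate to the $\ell$-adic Abel-Jacobi map. Formula
\eqref{eq:contraction} below is its counterpart for the Johnson homomorphism.
The comparison with that homomorphism in \cite{ACM} is conditional on a
conjecture, and we prove what we need directly. On the combinatorial side,
laminar trees take over the role of the adapted ear decompositions of
\cite[\S 4]{Corey}, which go back to \cite{Eppstein}. The observation that the
two excluded minors force certain intervals to be nested comes from there.

The paper is organized as follows. We fix notation in \S\ref{sec:background}.
In \S\ref{sec:CZ} we reduce triviality to a condition on pairs of edges and
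prove the formula. In \S\ref{sec:main} we treat the graphs without and with a
forbidden minor, and deduce the theorem.

\section{Background}
\label{sec:background}

\subsection{Graphs and tropical curves of hyperelliptic type}

Throughout, $G$ is a finite connected graph whose genus, or first Betti number,
is $g\geq 2$. Loops, parallel edges and vertices of any valence are allowed. We
write $K_4$ for the complete graph on four vertices and $L_3$ for the triangle
with every edge doubled.

Positive real edge lengths $\lambda_e$ turn $G$ into a \textit{tropical curve}
$\Gamma$. Its \textit{Jacobian} is the torus $H_1(G,\R)/H_1(G,\Z)$ with the
quadratic form $Q_\Gamma(\sum y_e e)=\sum\lambda_e y_e^2$. The curve is
\textit{hyperelliptic} if its quotient by some involution is a tree, and
\textit{of hyperelliptic type} if some hyperelliptic tropical curve has an
isomorphic Jacobian. The next theorem shows that this is a property of $G$
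alone.

\begin{theorem}[{\cite[Theorem 1.1]{Corey}}]
\label{thm:Corey}
The tropical curve $\Gamma$ is of hyperelliptic type if and only if neither
$K_4$ nor $L_3$ is a minor of $G$.
\end{theorem}

\subsection{Dual graphs and spanning trees}
\label{sec:trees}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, and let
$H=H_1(\Sigma_g,\Z)$, with intersection pairing $\bk{\cdot}{\cdot}$. Fix
disjoint simple closed curves $\ell_e$, $e\in E(G)$, with dual graph $G$. Thus
the components of their complement correspond to the vertices of $G$, and the
two sides of $\ell_e$ to the two ends of $e$. Orient $G$, and orient $\ell_e$
so that $\bk{p}{\ell_e}=1$ for a path $p$ that crosses $\ell_e$ once in the
direction of $e$. Put $b_e=[\ell_e]\in H$. The Dehn twist $T_\ell$ acts on $H$
by $h\mapsto h+\bk{h}{[\ell]}[\ell]$, and we abbreviate $T_{\ell_e}$ to $T_e$.

Let $\cT$ be a spanning tree and $e_1,\ldots,e_g$ the edges outside it. The
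\textit{fundamental cycle} $\gamma_i$ is the cycle in $\cT+e_i$, oriented along
$e_i$. Let $c_{ei}\in\{0,\pm1\}$ be the coefficient of $e$ in $\gamma_i$, and
set
\[
C_e=\{i : c_{ei}\neq 0\},\qquad \beta_i=b_{e_i},\qquad
Y=\Z\beta_1+\cdots+\Z\beta_g .
\]
In particular $C_{e_i}=\{i\}$. As in the introduction, $\cT$ is
\textit{laminar} if any two of the sets $C_e$ are nested or disjoint.

Cutting $\Sigma_g$ along $\ell_{e_1},\ldots,\ell_{e_g}$ leaves a connected
surface, which by its Euler characteristic is a sphere with $2g$ holes. So the
$\beta_i$ belong to a symplectic basis
$\alpha_1,\ldots,\alpha_g,\beta_1,\ldots,\beta_g$ of $H$, and every $b_e$ lies
in $Y$. Intersecting $\ell_e$ with closed curves that follow the $\gamma_i$
gives
\[
b_e=\sum_{i\in C_e}c_{ei}\,\beta_i .
\]

\begin{example}
\label{ex:K4L3}
In $K_4$, let $\cT$ consist of the three edges $e,f,h$ at a vertex. For a
suitable numbering, $C_e=\{1,2\}$, $C_f=\{1,3\}$ and $C_h=\{2,3\}$. In $L_3$,
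let $\cT=\{e,f\}$, with $e_2$ parallel to $e$ and $e_3$ parallel to $f$. Then
$C_e=\{1,2,4\}$ and $C_f=\{1,3,4\}$.
\end{example}

\subsection{The Johnson homomorphism}

Let $L=\wedge^3H$ and $\omega=\sum\alpha_i\wedge\beta_i$, and write $L/H$ for
$L/(\omega\wedge H)$. This group is torsion-free, because the elements
$\omega\wedge\alpha_j$ and $\omega\wedge\beta_j$ are signed sums of disjoint
sets of basis vectors of $L$. For $y\in H$, let $\iota_y$ be contraction with
$y$, the antiderivation of $\wedge^\bullet H$ with $\iota_y(h)=\bk{h}{y}$ for
$h\in H$.

Choose a closed disc $D\subset\Sigma_g$ missing all the $\ell_e$, and let
$\Sigma_g^1$ be the complement of its interior. Let $\pi$ be the fundamental
group of $\Sigma_g^1$, based on $\partial D$. Writing $[z,y]=zyz^{-1}y^{-1}$,
we identify $[\pi,\pi]/[\pi,[\pi,\pi]]$ with $\wedge^2H$ by
$[z,y]\mapsto[z]\wedge[y]$. The Torelli groups $\cI_g^1\leq\Mod(\Sigma_g^1)$
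and $\cI_g\leq\Mod(\Sigma_g)$ consist of the mapping classes that act trivially
on $H$. We use only the following standard facts, for which see \cite{Johnson}
or \cite[\S 6.6]{FM}. There is a homomorphism $J:\cI_g^1\to L$ defined by
\begin{equation}
\label{eq:Johnson}
\iota_{[y]}J(\phi)=\text{the class of }\phi(y)y^{-1}\text{ in }{\wedge^2H}
\qquad(y\in\pi).
\end{equation}
It descends to a homomorphism $J:\cI_g\to L/H$, which satisfies
$J(\psi\phi\psi^{-1})=\psi_*J(\phi)$ for all $\psi\in\Mod(\Sigma_g)$. The
overall sign of $J$ is a matter of convention and has no effect on the theorem.

\section{The Ceresa-Zharkov class}
\label{sec:CZ}

\subsection{Triviality and pairs of edges}

We begin with the definition from \cite[\S 4.1]{CL}. Let
$R=\Z[x_e : e\in E(G)]$, let $\delta_e$ be the $R$-linear automorphism
$h\mapsto h+x_e\bk{h}{b_e}b_e$ of $H\otimes R$, and let $\delta_G$ be the
product of the commuting maps $\delta_e$. A \textit{hyperelliptic
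quasi-involution} is an element $\tau\in\Mod(\Sigma_g)$ acting on $H$ by $-I$.
For such $\tau$, set
\[
v_e^\tau=J([T_e,\tau])\in L/H,\qquad
\bw_\tau(G)=(\delta_G-I)\sum_{e\in E(G)}x_e\,v_e^\tau\ \in (L/H)\otimes R .
\]
The graph $G$ is \textit{Ceresa-Zharkov trivial} if $\bw_\tau(G)=0$ for some
hyperelliptic quasi-involution $\tau$.

Since $b_e\wedge b_e=0$, the actions of $T_e$ and $\delta_e$ on $L$ and
$L\otimes R$ are
\[
T_e=I+N_e,\qquad \delta_e=I+x_eN_e,\qquad\text{where}\quad
N_e(u)=b_e\wedge\iota_{b_e}u .
\]
As $T_e$ fixes $\omega$, the operator $N_e$ descends to $L/H$.

\begin{lemma}
\label{lem:pairs}
Let $\tau$ be a hyperelliptic quasi-involution.
\begin{enumerate}
\item For $t\in\cI_g$ and any edge $e$, we have $v_e^{t\tau}=v_e^\tau+N_eJ(t)$.
\item For any edges $e,f$, we have $N_fv_e^\tau=N_ev_f^\tau$.
\item We have $\bw_\tau(G)=0$ if and only if $N_fv_e^\tau=0$ for all edges
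$e,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), which is also used in \cite{CL}, apply $J$ to
$[T_e,t\tau]=(T_etT_e^{-1})[T_e,\tau]\,t^{-1}$. Next, applying $J$ to
$[T_fT_e,\tau]=(T_f[T_e,\tau]T_f^{-1})[T_f,\tau]$ gives
\[
J([T_fT_e,\tau])=v_e^\tau+v_f^\tau+N_fv_e^\tau .
\]
The twists commute, so this is symmetric in $e$ and $f$, which proves (2).

Since $\delta_G=\prod_f(I+x_fN_f)$, the vanishing of all $N_fv_e^\tau$ implies
$\bw_\tau(G)=0$. Conversely, the coefficient of $x_e^2$ in $\bw_\tau(G)$ is
$N_ev_e^\tau$, and by (2) the coefficient of $x_ex_f$ for $e\neq f$ is
$2N_fv_e^\tau$. As $L/H$ is torsion-free, (3) follows.
\end{proof}

\subsection{The cocycle of a spanning tree}

The operator $N_f$ contracts with a class in $Y$. We therefore need
\eqref{eq:Johnson} only for loops around the curves $\ell_{e_i}$, and our
twists act on these loops by conjugation. (For the action of a general Dehn
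twist on the nilpotent quotients of $\pi$, see \cite{KK}.)

\begin{proposition}
\label{prop:formula}
For every spanning tree $\cT$ there is a hyperelliptic quasi-involution $\tau$
such that, for all edges $e$ and $f$,
\begin{equation}
\label{eq:formula}
N_fv_e^\tau=\pm\,b_e\wedge b_f\wedge\sum_{i\in C_e\cap C_f}c_{fi}\,\beta_i .
\end{equation}
\end{proposition}

\begin{proof}
Let $r$ be the vertex whose subsurface contains $D$. Reversing an edge of $\cT$
affects only the sign in \eqref{eq:formula}, so we may assume that $\cT$ is
oriented away from $r$.

By the change of coordinates principle \cite[\S 1.3]{FM}, we may picture
$\Sigma_g$ as a row of $g$ handles along an axis of symmetry, with $\ell_{e_i}$
encircling the $i$th hole. The half-turn $\tau$ about this axis acts on $H$ by
$-I$. It maps each $\ell_{e_i}$ to itself and exchanges its two sides. The
complement of these $g$ curves is connected, so after an isotopy supported
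there, $\tau$ is the identity on $D$. We may then compute on $\Sigma_g^1$.

Put $\ell=\ell_e$ and $\phi=[T_e,\tau]=T_\ell T_{\tau(\ell)}^{-1}$. If $e=e_j$
for some $j$, then $\phi=1$, $b_e=\beta_j$ and $C_e=\{j\}$, so both sides of
\eqref{eq:formula} vanish. Assume from now on that $e\in\cT$.

Fix $i$, and take a path $p$ from the base point to $\ell_{e_i}$ that meets
$\ell_{e_1}\cup\cdots\cup\ell_{e_g}$ only at its endpoint. The loop
$y=p\,\ell_{e_i}\,p^{-1}$ has class $\beta_i$. Both $\ell$ and $\tau(\ell)$
miss $\ell_{e_i}$, so $\phi$ fixes that curve pointwise. Hence
$\phi(y)y^{-1}=[z,y]$, where $z=\phi(p)p^{-1}$. Using $[\tau(\ell)]=-b_e$, a
class fixed by $T_\ell$, we get
\[
[z]=\bk{p}{\ell}[\ell]-\bk{p}{\tau(\ell)}[\tau(\ell)]=n_i\,b_e,
\qquad\text{where}\quad n_i=\bk{p}{\ell}+\bk{\tau^{-1}(p)}{\ell}.
\]
Now \eqref{eq:Johnson} reads
\begin{equation}
\label{eq:contraction}
\iota_{\beta_i}J(\phi)=n_i\,b_e\wedge\beta_i,
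\qquad\text{and so}\qquad
N_fv_e^\tau=b_f\wedge b_e\wedge\sum_{i\in C_f}n_i\,c_{fi}\,\beta_i .
\end{equation}

The paths $p$ and $\tau^{-1}(p)$ reach $\ell_{e_i}$ from opposite sides, so
they trace walks in $\cT$ from $r$ to the two ends of $e_i$. Thus $n_i$ is the
number of ends of $e_i$ in the component of $\cT-e$ not containing $r$. If
$i\in C_e$, then $n_i=1$. If $i\in C_f\setminus C_e$, then all vertices of
$\gamma_i$ lie in one component of $\cT-e$, namely the one containing the ends
of $f$. So $n_i$ takes a constant value $n\in\{0,2\}$ on $C_f\setminus C_e$,
and
\[
\sum_{i\in C_f}n_i\,c_{fi}\,\beta_i
=n\,b_f+(1-n)\sum_{i\in C_e\cap C_f}c_{fi}\,\beta_i .
\]
Substituting this into \eqref{eq:contraction} gives \eqref{eq:formula}.
\end{proof}

\begin{corollary}
\label{cor:laminarTrivial}
If $G$ has a laminar spanning tree, then $G$ is Ceresa-Zharkov trivial.
\end{corollary}

\begin{proof}
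Take $\tau$ as in Proposition \ref{prop:formula}. The sum in \eqref{eq:formula}
is $0$ if $C_e\cap C_f=\emptyset$, and it is $b_f$ if $C_f\subseteq C_e$. In
both cases $N_fv_e^\tau=0$. The same holds if $C_e\subseteq C_f$, by Lemma
\ref{lem:pairs}(2). So $\bw_\tau(G)=0$ by Lemma \ref{lem:pairs}(3).
\end{proof}

\begin{example}
For $L_3$ with the tree of Example \ref{ex:K4L3} and suitable orientations, we
have $b_e=\beta_1+\beta_2+\beta_4$ and $b_f=\beta_1+\beta_3+\beta_4$. Formula
\eqref{eq:formula} gives
$\bw_\tau(L_3)=\pm2x_ex_f\,\beta_2\wedge\beta_3\wedge(\beta_1+\beta_4)$. Up to
labeling and sign, this is the value found in \cite[Proposition 5.9]{CL}.
\end{example}

\section{Ceresa-Zharkov triviality and graphs of hyperelliptic type}
\label{sec:main}

Two implications of the theorem remain. We first find a laminar tree when there
is no forbidden minor, and then show that either minor obstructs triviality.
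Paths and cycles are regarded here as sets of edges.

\begin{proposition}
\label{prop:laminarExists}
If $G$ has no $K_4$ or $L_3$ minor, then every spanning tree $\cT$ that
maximizes $|\gamma_1|+\cdots+|\gamma_g|$ is laminar.
\end{proposition}

\begin{proof}
Fix $i$, and put $\gamma=\gamma_i$ and $n=|\gamma|$. By an \textit{arc} we mean
a nonempty set of the form $A_j=\gamma_j\cap\gamma$ with $j\neq i$. It is the
intersection of two paths in $\cT$, hence a subpath of $\gamma-e_i$. Contract
all edges of $\cT$ that are not on $\gamma$. In the resulting minor, $\gamma$
is still a cycle and $e_j$ is a chord joining the ends of the arc $A_j$. We
show in three steps that the arcs form a chain under inclusion.

\textit{Two arcs with a common edge are nested.} Otherwise their chords have
four distinct endpoints that alternate around $\gamma$, which gives a $K_4$
minor.

\textit{There is at most one maximal arc.} Let $A$ be a maximal arc, pick
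$e\in A$, and consider the spanning tree $\cT-e+e_i$. It has the same
fundamental cycles as $\cT$, except that each $\gamma_j$ with $j\neq i$ and
$e\in A_j$ is replaced by its symmetric difference with $\gamma$. There is at
least one such $j$, and each has $A_j\subseteq A$ by the first step. The length
of $\gamma_j$ changes by $n-2|A_j|\geq n-2|A|$, so the choice of $\cT$ forces
$|A|\geq n/2$. Two distinct maximal arcs would be disjoint, and the $n-1$ edges
of $\gamma-e_i$ leave no room for both.

\textit{No two arcs are disjoint.} Suppose that $A_j$ and $A_k$ are, and let
$A_m$ be the maximal arc, which contains both. Then $A_j$, $A_k$ and
$\gamma\setminus A_m$ are three nonempty edge-disjoint paths on $\gamma$, whose
ends are joined by $e_j$, $e_k$ and $e_m$ respectively. Keep one edge from each
path and contract the rest of $\gamma$. With the three chords, this gives an
$L_3$ minor.

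Finally, suppose that $C_e$ and $C_f$ are neither nested nor disjoint. Choose
$i\in C_e\cap C_f$, $j\in C_e\setminus C_f$ and $k\in C_f\setminus C_e$. The
arcs on $\gamma_i$ then satisfy $e\in A_j\setminus A_k$ and
$f\in A_k\setminus A_j$, which is impossible in a chain.
\end{proof}

\begin{proposition}
\label{prop:obstruction}
If $G$ has a $K_4$ or $L_3$ minor, then $G$ is not Ceresa-Zharkov trivial.
\end{proposition}

\begin{proof}
Call the minor $M$. Since $G$ is connected, it contains a forest $F$ such that
$M$ is a spanning subgraph of $G/F$. Let $\cT$ be the union of $F$ with the
spanning tree of $M$ from Example \ref{ex:K4L3}, and extend the numbering of
the $e_i$ used there. For $e_i\in E(M)$, the cycle $\gamma_i$ contracts to the
fundamental cycle of $e_i$ in $M$. Taking $h=e$ when $M=L_3$, we therefore have
in both cases edges $e,f,h$ such that
\begin{equation}
\label{eq:pattern}
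C_e\cap\{1,2,3\}=\{1,2\},\qquad C_f\cap\{1,2,3\}=\{1,3\},\qquad
C_h\setminus\{1\}\text{ meets both }C_e\text{ and }C_f .
\end{equation}

Let $\tau$ be as in Proposition \ref{prop:formula}. Every hyperelliptic
quasi-involution has the form $t\tau$ with $t\in\cI_g$. Suppose that
$\bw_{t\tau}(G)=0$, and lift $J(t)$ to $u\in L$. By Lemma \ref{lem:pairs}, for
all edges $d,d'$ we have in $L/H$
\[
0=N_{d'}v_d^\tau+N_{d'}N_du
=N_{d'}v_d^\tau+b_d\wedge b_{d'}\wedge\iota_{b_{d'}}\iota_{b_d}u .
\]
Let $\rho:H\to Y$ be the projection that kills the $\alpha_i$. It also kills
$\omega$, so it induces a map $L/H\to\wedge^3Y$. Define an alternating bilinear
map $U:Y\times Y\to Y$ by $U(y,y')=\rho(\iota_{y'}\iota_yu)$. Applying $\rho$
to the last display and using \eqref{eq:formula}, we obtain
\begin{equation}
\label{eq:system}
b_d\wedge b_{d'}\wedge
\Bigl(U(b_d,b_{d'})\pm\sum_{i\in C_d\cap C_{d'}}c_{d'i}\,\beta_i\Bigr)=0
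\qquad\text{in }{\wedge^3Y}.
\end{equation}

For the pair $(e_i,d)$, this says that
$\beta_i\wedge b_d\wedge U(\beta_i,b_d)=0$. Taking $d=e_j$ shows that
$U(\beta_i,\beta_j)$ is a combination of $\beta_i$ and $\beta_j$. As $U$ is
alternating, there are integers $m_{ij}$ with
\[
U(\beta_i,\beta_j)=m_{ij}\,\beta_j-m_{ji}\,\beta_i\qquad(i\neq j).
\]
For any edge $d$ and distinct $i,j,k$, the coefficient of
$\beta_i\wedge\beta_j\wedge\beta_k$ in $\beta_i\wedge b_d\wedge U(\beta_i,b_d)$
is then $c_{dj}c_{dk}(m_{ik}-m_{ij})$. Hence $m_{ij}$ takes the same value for
all $j\in C_d\setminus\{i\}$. Call this value $m_i(d)$ when the set is
nonempty. By \eqref{eq:pattern}, all $m_i(e)$ and $m_i(f)$ are defined, and
\begin{equation}
\label{eq:m1}
m_1(e)=m_1(h)=m_1(f).
\end{equation}

We turn to the pair $(e,f)$. By bilinearity,
\[
U(b_e,b_f)=\sum_{i\neq j}c_{ei}c_{fj}
\bigl(m_i(f)\,\beta_j-m_j(e)\,\beta_i\bigr).
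\]
With the terms $i=j$ included, this sum would be a combination of $b_f$ and
$b_e$. Therefore
\[
U(b_e,b_f)\equiv\sum_{i\in C_e\cap C_f}c_{ei}c_{fi}
\bigl(m_i(e)-m_i(f)\bigr)\beta_i\pmod{\Z b_e+\Z b_f}.
\]
So \eqref{eq:system} becomes $b_e\wedge b_f\wedge z=0$, where $z$ is a
combination of the $\beta_i$ with $i\in C_e\cap C_f$. By \eqref{eq:m1}, the
coefficient of $\beta_1$ in $z$ is $\pm1$. In view of \eqref{eq:pattern}, the
coefficient of $\beta_1\wedge\beta_2\wedge\beta_3$ in $b_e\wedge b_f\wedge z$
is
\[
\det\begin{pmatrix}\pm1&\pm1&0\\ \pm1&0&\pm1\\ \pm1&0&0\end{pmatrix}=\pm1,
\]
a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
For a connected graph $G$ of genus $g\geq 2$, the following are equivalent.
\begin{enumerate}
\item $G$ is Ceresa-Zharkov trivial.
\item $G$ is of hyperelliptic type.
\item Neither $K_4$ nor $L_3$ is a minor of $G$.
\item $G$ has a laminar spanning tree.
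\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:obstruction} gives (1) $\Rightarrow$ (3), Proposition
\ref{prop:laminarExists} gives (3) $\Rightarrow$ (4), and Corollary
\ref{cor:laminarTrivial} gives (4) $\Rightarrow$ (1). The equivalence of (2)
and (3) is Theorem \ref{thm:Corey}.
\end{proof}

\begin{remark}
A laminar tree also exhibits the hyperelliptic curve behind (2). If
$C_e\subseteq C_f$ and $|C_e|>1$, then every $\gamma_i$ with $i\in C_e$
contains the path of $\cT$ from $e$ to $f$, so $c_{ei}c_{fi}$ is constant on
$C_e$. The maximal sets $C_f$ are disjoint, so we can orient the $e_i$ to make
$c_{ei}$ constant on $C_e$ for every $e$. For any tropical curve $\Gamma$ on
$G$ we then have
\[
Q_\Gamma\Bigl(\sum_i y_i\gamma_i\Bigr)
=\sum_C\lambda_C\Bigl(\sum_{i\in C}y_i\Bigr)^2,
\]
where $C$ runs over the distinct nonempty sets $C_e$, and $\lambda_C$ is the
total length of the edges with $C_e=C$. Order these sets by inclusion and add a
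root above the maximal ones. The result is a rooted tree with leaves
$\{1\},\ldots,\{g\}$. Give the edge above $C$ length $\lambda_C/2$, and glue
two copies of this tree along the root and the leaves. Exchanging the copies
shows that the glued curve is hyperelliptic. The cycles that run from the root
to a leaf in one copy and return in the other form a basis of its homology, and
in this basis its quadratic form is the one displayed. Thus Proposition
\ref{prop:laminarExists} also reproves (3) $\Rightarrow$ (2), and Theorem
\ref{thm:Corey} is needed only for (2) $\Rightarrow$ (3).
\end{remark}

\end{document}
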